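\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sqin}{\mathrel{\ooalign{$\sqsubset$\cr$-$\cr}}}
\newcommand{\MSE}{\mathsf{MSE}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\tv}[1]{\llbracket #1\rrbracket}
\newcommand{\up}[2]{\lceil #1\rceil_{#2}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\otp}{otp}
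\DeclareMathOperator{\el}{el}
\DeclareMathOperator{\at}{at}
\DeclareMathOperator{\tp}{tp}

\begin{document}

\title{The ordinals of metric set theory and their scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{metric set theory, $\beta$-model, permutation model}
\subjclass[2020]{03E70, 03C66, 03C62}

\begin{abstract}
  Hanson proved that ultrametric models of the metric set theory $\MSE$ have externally ill-founded ordinals, by showing that the scales at which their ordinals occur are dense in $(0,1]$. He conjectured that both conclusions hold in all models. We prove the first conjecture and refute the second. The ordinals of every model of $\MSE$ contain a copy of the rationals, so $\MSE$ has no $\beta$-models. On the other hand, a set $R\subseteq(0,1]$ is the set of scales of some model if and only if $1\in R$ and every gap $(p,q)$ of $R$ satisfies $p\in R$ and $q\leq 2p$. Each such set is realized by models that have arbitrarily large standard ordinals and satisfy the axiom of infinity and choice for uniformly discrete sets.
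\end{abstract}

\maketitle

\section*{Introduction}

A set theory with a universal set has to do something about the Burali-Forti paradox, and the price is often paid in well-foundedness. The ordinals of a model of Quine's $\mathsf{NF}$ are never externally well-ordered \cite{RosserWang}. The same is true of $\mathsf{NFU}$, although there the well-founded part can be as long as one likes \cite{Jensen}. Among real-valued theories, H\'ajek showed that Cantor--\L ukasiewicz set theory is incompatible with induction on $\omega$ \cite{Hajek}, and a recent preprint of Sanada derives a contradiction from that theory alone, in its formulation with abstraction terms \cite{Sanada}.

This paper concerns the corresponding problem for the theory $\MSE$ of \emph{metric sets with excision}, introduced by Hanson in \cite{Hanson}. A model of $\MSE$ is a complete metric space with a membership relation, in which distance agrees with Hausdorff distance and full comprehension holds for real-valued formulas up to an arbitrarily small error. Classical mathematics takes place in the uniformly discrete sets, and the ordinals of a model $M$ are the order types of its uniformly discrete well-orders. Each ordinal $\alpha$ has a \emph{scale} $s(\alpha)\in(0,1]$, the supremum of those $r$ for which $\alpha$ has a representative whose points are at least $r$ apart. The map $s$ is non-increasing. We call its image the \emph{spectrum} of $M$.

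Hanson showed that the spectrum of an ultrametric model is dense in $(0,1]$, so that such a model is never a \emph{$\beta$-model}, i.e., one whose ordinals are externally well-founded \cite[Thm.~4.10]{Hanson}. In a general model his argument loses a factor of $2$. It shows that if $r$ is in the spectrum and $t<\frac12r$, then the spectrum meets $[t,r)$, which leaves room for a $\beta$-model with spectrum $\{1,\frac12,\frac14,\dots\}$. He conjectured that there are no $\beta$-models and that the spectrum is always dense (see \cite[Quest.~4.12]{Hanson} and the sentence after it). We know of no later work on either statement.

We settle both. The first is true: the ordinals of any model of $\MSE$ contain a copy of $\Qb$ (Theorem~\ref{thm:ill}). To prove this we measure ordinals by a different scale, defined from sets that lie at a positive distance from their complements. Sets of this kind are automatically far from one another, so they can be collected without passing to a quotient, and the factor of $2$ never appears.

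The second is false, and we determine exactly which spectra occur (Theorem~\ref{thm:main}). A \emph{gap} of $R\subseteq(0,1]$ is a maximal open subinterval of $(0,1)$ disjoint from $R$. We show that $R$ is the spectrum of a model of $\MSE$ if and only if
\[
  1\in R\qquad\text{and}\qquad\text{every gap $(p,q)$ of $R$ satisfies $p\in R$ and $q\leq 2p$.}
\]
In particular, $\{1,\frac12,\frac14,\dots\}$ is a spectrum, and Hanson's constant is optimal. No regularity is assumed of $R$, and the proof is carried out in $\mathsf{ZFC}$. The models can be taken to have arbitrarily large standard ordinals, to satisfy the axiom of infinity, and to have all of their uniformly discrete sets well-orderable.

Our models are built on the construction in \cite[Sec.~6]{Hanson}, which in turn draws on \cite{FortiHonsell,Malitz,Weydert}. We add two things to it. One is a group of rotations acting on the atoms, in the manner of Fraenkel and Mostowski \cite[Ch.~4]{Jech}, which prevents short well-orders from being assembled into long ones without a loss of scale. The other is a variant of Morley's omitting types argument \cite{Morley}, which lets us prescribe the spectrum itself and not merely its closure.

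\section{Models of $\MSE$ and their ordinals}\label{sec:prelim}

In this section we recall what we need from \cite{Hanson}. Numbered references are to the arXiv version.

\subsection{The theory}

All of our pseudo-metrics are $[0,1]$-valued, and for $[0,1]$-valued quantities we take $\sup\varnothing=0$ and $\inf\varnothing=1$. We write $\rho_\HH$ for the Hausdorff pseudo-metric induced by $\rho$. Thus the empty set is at distance $1$ from every non-empty set.

\emph{Formulas} are built from $1$ and $d(x,y)$ using $+$, $\max$, $\min$, multiplication by real constants, and the quantifiers $\sup_x$, $\inf_x$, $\sup_{x\sqin y}$, and $\inf_{x\sqin y}$. A bounded quantifier over an empty set takes a constant value specified in \cite[Def.~1.5]{Hanson}, which can be brought in line with our convention by truncating. Formulas may have parameters unless we say otherwise.

\begin{defn}
  A \emph{metric set structure} is a complete metric space $(M,d)$ with a closed relation ${\sqin}\subseteq M^2$ such that $d(a,b)=d_\HH(\{x:x\sqin a\},\{x:x\sqin b\})$ for all $a,b\in M$. It is a \emph{model of $\MSE$} if it also satisfies \emph{excision}: for each formula $\varphi(x)$ and reals $p<q$, there is a $b\in M$ with
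  \[
    \{x:\varphi(x)\leq p\}\subseteq\{x:x\sqin b\}\subseteq\{x:\varphi(x)<q\}.
  \]
\end{defn}

Every formula is bounded and Lipschitz on a metric set structure \cite[Lem.~1.6]{Hanson}. We write $e(x,y)$ for $\inf_{z\sqin y}d(x,z)$ and $\sqsubseteq$ for inclusion in the sense of $\sqin$. An arbitrary subset of $M$ is a \emph{class}, and it is a \emph{set} if it is the extension of an element of $M$, with which we identify it. By excision, $M$ itself is a set.

Until the end of Section~\ref{sec:necessary}, $M$ is an arbitrary model of $\MSE$.

\subsection{Definable functions}

We call a partial function $f$ \emph{definable}\footnote{These are the \emph{explicitly} definable functions of \cite{Hanson}.} if some formula agrees with $d(z,f(\bar x))$ for all $z\in M$ and all $\bar x$ in the domain of $f$.

\begin{fact}[{\cite[Secs.~2.2 and 2.3]{Hanson}}]\label{fact:def}\leavevmode
  \begin{enumerate}
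  \item Definable functions may be substituted into formulas, and so are closed under composition.
  \item Suppose that for each $\bar x$ in some class, the formula $\varphi(z,\bar x)$ is the distance from $z$ to a class $Z_{\bar x}$. Then the closure $\ol{Z_{\bar x}}$ is a set and is a definable function of $\bar x$.
  \item Singletons, ordered pairs $\langle x,y\rangle$ and their projections, products $x\times y$, power sets $\Pc(x)$, and closures of unions $\ol{\bigsqcup x}$ exist and are definable. The distance between two ordered pairs is the larger of the distances between their coordinates.
  \end{enumerate}
\end{fact}

The following consequences, which are also essentially in \cite[Sec.~2]{Hanson}, will be used throughout.

\begin{lem}\label{lem:sep}\leavevmode
  \begin{enumerate}
  \item \emph{(Images)} If $f(x,\bar y)$ is definable, then so is $(b,\bar y)\mapsto\ol{\{f(x,\bar y):x\sqin b\}}$, wherever this makes sense.
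  \item \emph{(Separation)} Fix a formula $\varphi(x,\bar y)$ and $p<q$. On the class of those $(b,\bar y)$ such that $\varphi(x,\bar y)\notin(p,q)$ for all $x\sqin b$, the class $\{x\sqin b:\varphi(x,\bar y)\leq p\}$ is a set and is a definable function of $(b,\bar y)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Apply Fact~\ref{fact:def}(2) to $\inf_{x\sqin b}d(z,f(x,\bar y))$ and to $\inf_{x\sqin b}\max(d(z,x),h(\varphi(x,\bar y)))$, where $h$ is $0$ up to $p$, is $1$ from $q$ on, and is linear in between.
\end{proof}

A class is \emph{$r$-discrete}, for $r\in(0,1]$, if its distinct elements are at distance at least $r$. It is \emph{uniformly discrete} if it is $r$-discrete for some $r$. Uniformly discrete classes are closed, so for them the closure in Lemma~\ref{lem:sep}(1) is redundant. In particular, the graph of a definable function on a uniformly discrete set is a set.

\begin{fact}[{\cite[Lem.~3.3 and Prop.~3.7]{Hanson}}]\label{fact:disc}
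  The $r$-discrete sets are closed under $\times$ and $\Pc$. Let $\Phi(\bar x;\bar a)$ be a classical statement of type theory, with equality, pairing, and membership, whose variables range over sets built from $\bar a$ by $\times$ and $\Pc$. There is a formula $\tv{\Phi}_r(\bar x;\bar a)$ that is $1$ if $\Phi$ holds and $0$ if it fails, whenever the sets $\bar a$ are $r$-discrete and $\bar x$ has the appropriate types.
\end{fact}

Together with separation, this makes the usual choice-free arguments of type theory available for uniformly discrete sets. We will use the comparability of well-orders, and Hartogs's theorem in the form that some well-ordered subset of $\Pc^3(a)$ does not inject into $a$. Injections, isomorphisms, and well-orderings of sets of $M$ are always meant in the sense of $M$.

\subsection{Ordinals and scales}

A \emph{chain} is a set that is linearly ordered by $\sqsubseteq$. The \emph{ordinals} of $M$ are the isomorphism types $\otp(c)$ of uniformly discrete well-ordered chains $c$. They form a linear order $\Ord^M$. We write $c\res x$ for the set of strict predecessors of $x$ in $c$.

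On an $r$-discrete chain $c$, the formula $\sup_{z\sqin x}e(z,y)$ is $0$ when $x\sqsubseteq y$ and at least $r$ otherwise. Hence the order relation of $c$ is a definable function of $c$, and Fact~\ref{fact:disc} applies to statements about it. Conversely, a well-ordering of an $r$-discrete set $a$ is isomorphic to the chain of its segments $\{y:y\leq x\}$, which is an $r$-discrete subset of $\Pc(a)$. We say that $\alpha$ \emph{injects} into $a$ if a representative of $\alpha$ does. The following is therefore equivalent to \cite[Def.~4.7]{Hanson}.

\begin{defn}
  The \emph{scale} of $\alpha\in\Ord^M$ is
  \[
    s(\alpha)=\sup\{r\in(0,1]:\alpha\text{ injects into an $r$-discrete set}\}.
  \]
  The \emph{spectrum} of $M$ is $\{s(\alpha):\alpha\in\Ord^M\}$.
\end{defn}

Note that $s$ is positive and non-increasing, and that $s(0)=1$.

\begin{fact}[{\cite[Lem.~4.9]{Hanson}}]\label{fact:close}
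  Two $r$-discrete chains at distance less than $\frac12r$ are isomorphic.
\end{fact}

\section{Ill-foundedness of the ordinals}\label{sec:ill}

Two $r$-discrete sets may be very close to each other, and this is what makes it costly to collect them into one discrete set. The following sets do not have this defect.

\begin{defn}
  For $t\in(0,1]$, a set $u$ is \emph{$t$-clopen} if for every $x\in M$, either $x\sqin u$ or $e(x,u)\geq t$.
\end{defn}

If $u$ and $v$ are $t$-clopen and $x$ belongs to $u$ but not to $v$, then $d(u,v)\geq e(x,v)\geq t$. So \emph{any set of $t$-clopen sets is $t$-discrete}.

\begin{lem}\label{lem:collect-clopen}
  If $0<t'<t\leq1$, then there is a set $B$ of $t'$-clopen sets that has every $t$-clopen set as an element.
\end{lem}
\begin{proof}
  Let $\psi_t(u)=\sup_x\min(e(x,u),t-e(x,u))$, so that $u$ is $t$-clopen if and only if $\psi_t(u)\leq0$. Let $\delta=\frac12(t-t')$. By excision there is a set $b$ that contains all $t$-clopen sets and on which $\psi_t<\delta$. For $u\sqin b$ and $x\in M$, either $e(x,u)<\delta$ or $e(x,u)>t-\delta$. By separation,
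  \[
    u^\ast=\{x:e(x,u)\leq\delta\}
  \]
  is a definable function of $u\sqin b$. If $y\sqin u^\ast$ and $x\not\sqin u^\ast$, then $d(x,y)\geq e(x,u)-e(y,u)>t'$, so $u^\ast$ is $t'$-clopen. If $u$ is $t$-clopen, then $u^\ast=u$. Since $\psi_{t'}\leq0$ is a closed condition, $B=\ol{\{u^\ast:u\sqin b\}}$ is as required.
\end{proof}

A set of $t$-clopen sets need not itself be $t$-clopen. We can nevertheless code it by one that is, with no change in $t$.

\begin{lem}\label{lem:power-clopen}
  If $B$ is a set of $t$-clopen sets, then $\Pc(B)$ is in bijection with a set of $t$-clopen sets.
\end{lem}
\begin{proof}
  For $z,z'\in M$, write $z\sim z'$ if for all $v\sqin B$ we have $z\sqsubseteq v\Leftrightarrow z'\sqsubseteq v$. If $z\sqsubseteq v\sqin B$ and $d(z,z')<t$, then every $x\sqin z'$ has $e(x,v)<t$, and so $z'\sqsubseteq v$. Hence $d(z,z')<t$ implies $z\sim z'$. On the other hand, if two elements of $B$ are equivalent, then each includes the other, so they are equal.

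  For $Y\sqsubseteq B$, let $f(Y)=\{z\in M:z\sim u\text{ for some }u\sqin Y\}$. For $v\sqin B$, the formula $\iota(z,v)=\min(1,\frac1t\sup_{x\sqin z}e(x,v))$ is $0$ if $z\sqsubseteq v$ and $1$ otherwise. Therefore
  \[
    \inf_{u\sqin Y}\sup_{v\sqin B}|\iota(z,v)-\iota(u,v)|
  \]
  is $0$ for $z$ in $f(Y)$ and $1$ for all other $z$. By separation, $f(Y)$ is a set and $f$ is definable on $\Pc(B)$. By the first paragraph, $f(Y)$ is $t$-clopen and the elements of $B$ that belong to it are exactly those of $Y$. So $f$ is injective. Its image and graph are $t$-discrete, and hence are sets.
\end{proof}

\begin{defn}
  The \emph{clopen scale} $s^\ast(\alpha)\in[0,1]$ of an ordinal $\alpha$ is the supremum of those $t$ for which $\alpha$ injects into a set of $t$-clopen sets.
\end{defn}

\begin{thm}\label{thm:ill}
  For any $M\models\MSE$, the map $s^\ast:\Ord^M\to[0,1]$ is non-increasing and has dense image. Consequently $(\Qb,<)$ embeds in $\Ord^M$, and $\MSE$ has no $\beta$-models.
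\end{thm}
\begin{proof}
  It is clear that $s^\ast$ is non-increasing. Fix $0<t'<t\leq1$ and take $B$ from Lemma~\ref{lem:collect-clopen}. Since $B$ is uniformly discrete, Hartogs's theorem gives an ordinal $\alpha$ that injects into $\Pc^3(B)$ but not into $B$. By three applications of Lemma~\ref{lem:power-clopen}, $\Pc^3(B)$ is in bijection with a set of $t'$-clopen sets, so $s^\ast(\alpha)\geq t'$. Every set of $t$-clopen sets is a subset of $B$, so $s^\ast(\alpha)\leq t$. Thus the image of $s^\ast$ is dense.

  Now take a countable subset of this image that is dense in $(0,1)$ and omits $0$ and $1$, and pick one preimage of each of its points. These ordinals have order type $\Qb$.
\end{proof}

\section{Restrictions on the spectrum}\label{sec:necessary}

We now return to the scale $s$.

\begin{defn}
  A set $R\subseteq(0,1]$ is \emph{admissible} if $1\in R$ and every gap $(p,q)$ of $R$ satisfies $p\in R$ and $q\leq2p$.
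\end{defn}

The next two lemmas are due in substance to Hanson \cite[Sec.~4.1 and Thm.~4.10]{Hanson}. We include proofs because we need the second at points that may not belong to the spectrum.

\begin{lem}\label{lem:collect-disc}
  If $0<t'<t\leq1$, then there is a set $D$ of $t'$-discrete sets such that every $t$-discrete set is in bijection with an element of $D$.
\end{lem}
\begin{proof}
  Let $\varphi_t(y)=\sup_{x,z\sqin y}\min(d(x,z),t-d(x,z))$, so that $y$ is $t$-discrete if and only if $\varphi_t(y)\leq0$. Fix a positive $\delta<\min(\frac13t,t-t')$, and let $b$ be a set that contains all $t$-discrete sets and on which $\varphi_t<\delta$. On any $y\sqin b$, every distance is either less than $\delta$ or greater than $t-\delta$, so $d(x,z)\leq\delta$ is an equivalence relation. By Lemma~\ref{lem:sep}, the set $f(y)$ of its classes is a definable function of $y$. This set is $t'$-discrete, and if $y$ is $t$-discrete, then $x\mapsto\{x\}$ is a bijection from $y$ to $f(y)$. Let $D=\ol{\{f(y):y\sqin b\}}$.
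\end{proof}

\begin{lem}\label{lem:half}
  If $0<t'<t\leq1$, then there is an ordinal $\alpha$ with $\frac12t'\leq s(\alpha)\leq t$.
\end{lem}
\begin{proof}
  Take $D$ from Lemma~\ref{lem:collect-disc}. By Fact~\ref{fact:disc} and separation, the set $W(y)$ of well-ordered chains $c\sqsubseteq\Pc(y)$ is a definable function of $y\sqin D$. So the closure $C$ of the union of the sets $W(y)$ is a set. A limit of $t'$-discrete chains is a $t'$-discrete chain, so by Fact~\ref{fact:close} each element of $C$ is isomorphic to an element of some $W(y)$. It follows that the order types of the elements of $C$ form an initial segment of $\Ord^M$. This segment contains every ordinal of scale greater than $t$.

  By Fact~\ref{fact:disc}, the relation $\otp(c)\leq\otp(c')$ is given on $C$ by a $\{0,1\}$-valued formula. Hence $[c]=\{c'\sqin C:c'\cong c\}$ is a definable function of $c\sqin C$. By Fact~\ref{fact:close}, $K=\{[c]:c\sqin C\}$ is a $\frac12t'$-discrete set. Comparison of order types is a linear order on $K$, which is a set by separation. For each $c\sqin C$, the definable map $x\mapsto\{c'\sqin C:c'\cong c\res x\}$ is an isomorphism from $c$ to the predecessors of $[c]$. Therefore $K$ is well-ordered, and its order type $\alpha$ exceeds $\otp(c)$ for every $c\sqin C$. This gives $\frac12t'\leq s(\alpha)\leq t$.
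\end{proof}

\begin{prop}\label{prop:necessary}
  The spectrum $R$ of any model of $\MSE$ is admissible.
\end{prop}
\begin{proof}
  We know that $1\in R$. Let $(p,q)$ be a gap of $R$ and fix $p<t'<t<q$. Lemma~\ref{lem:half} gives an ordinal $\alpha$ with $\frac12t'\leq s(\alpha)\leq t$, and then $s(\alpha)\leq p$. As $t'$ can be arbitrarily close to $q$, we get $q\leq2p$.

  Take $D$ from Lemma~\ref{lem:collect-disc}. Since no scale lies in $(p,q)$, an ordinal injects into an element of $D$ if and only if its scale is at least $q$. Let $c$ be an $r$-discrete chain of type $\alpha$, where $r\leq t'$. Separation applied to
  \[
    \sup_{y\sqin D}\tv{c\res x\text{ injects into }y}_r
  \]
  shows that $\{x\sqin c:s(\otp(c\res x))<q\}$ is a set. It is either empty or has a least element, and in both cases there is a least ordinal of scale less than $q$. Because $s$ is non-increasing, the scale of this ordinal is the largest element of $R\cap(0,q)$. So it equals $p$, and $p\in R$.
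\end{proof}

\section{Weights on non-standard ordinals}\label{sec:weights}

The rest of the paper proves the converse of Proposition~\ref{prop:necessary}. Fix an admissible set $R$ and a limit ordinal $\sigma\geq\omega+\omega$, and let
\[
  \Lambda=\beth_{(2^{|V_\sigma|})^+}\qquad\text{and}\qquad\Omega=\beth_\Lambda.
\]
In this section we build a non-standard version of $\Omega$ carrying a non-increasing function whose positive values are exactly $R$. The delicate point is that each jump of this function has to occur at an ordinal of the model, even if the right endpoint of the corresponding gap is missing from $R$. For this reason we approximate $R$ by reverse well-ordered sets instead of finite ones.

\begin{lem}\label{lem:nets}
  There are countable sets $\{0,1\}=W_0\subseteq W_1\subseteq\dots\subseteq R\cup\{0\}$, each well-ordered by $>$, with the following properties.
  \begin{enumerate}
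  \item If $(p,q)$ is a gap and $q\notin R$, then some $W_n$ accumulates at $q$ from above.
  \item If $r$ belongs to $R$ or is a limit of $R$ from below, then $\up rn=\min\{t\in W_n:t\geq r\}$ exists and is at most $r+3\cdot2^{-n}$.
  \end{enumerate}
\end{lem}
\begin{proof}
  At stage $n$, call a gap \emph{long} if its length exceeds $2^{-n}$. To get $W_n$, add to $W_{n-1}$ a finite subset of $R$ that comes within $2^{-n}$ of every point of $R$. Then, for each of the finitely many long gaps $(p,q)$, add $p$, and add either $q$ (if $q\in R$) or a decreasing sequence in $R$ with limit $q$ (if not). Clearly $W_n$ is well-ordered by $>$ and (1) holds. Every long gap is a component of $(0,1)\setminus\ol{W_n}$, and every accumulation point of $W_n$ lies outside $R$ and is the right endpoint of a long gap.

  For (2), we may assume that $r\notin W_n$. Then $r$ lies in a component $I$ of $(0,1)\setminus\ol{W_n}$. As $r\in\ol R$, this component is not a long gap, so its right endpoint is in $W_n$ and equals $\up rn$. If $I$ were longer than $3\cdot2^{-n}$, the points of $I$ more than $2^{-n}$ from both ends would form an interval longer than $2^{-n}$ that misses $R$. Then $I$ would meet a long gap, which is impossible.
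\end{proof}

We use the Erd\H os--Rado theorem, $\beth_{n-1}(\mu)^+\to(\mu^+)^n_\mu$ for infinite $\mu$ \cite{ErdosRado}, and the following standard consequence of it.

\begin{fact}[\cite{Morley}; see {\cite[Lem.~7.2.12]{TentZiegler}}]\label{fact:morley}
  Suppose we are given a sequence of length $\beth_{(2^\kappa)^+}$ in a structure whose language has infinite cardinality $\kappa$. Then some elementary extension contains a sequence indexed by $\Qb$, each of whose finite increasing tuples has the type of an increasing tuple from the given sequence.
\end{fact}

Let $\vartheta>\Omega$ be any limit ordinal. Let $\Af$ be an expansion of $(V_\vartheta,\in)$ to a countable language with Skolem functions and with constants for $V_\sigma$, $\Lambda$, and $\Omega$. We say that a structure $N$ is \emph{$\sigma$-standard} if it satisfies the theory of $\Af$ with parameters from $V_\sigma$ and $V_\sigma^N$ has no elements besides those parameters. The natural numbers, reals, and sets of reals of such an $N$ are the true ones. We call an object \emph{internal} if it belongs to $N$.

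\begin{prop}\label{prop:weights}
  There are a $\sigma$-standard $N$, ordinals $\beta_t\in\Omega^N$ for $t\in\Qb\cap(0,1]$ that strictly decrease as $t$ increases, and a function $w:\Omega^N\to[0,1]$ such that
  \begin{enumerate}
  \item $w$ is non-increasing and $R\subseteq w(\Omega^N)\subseteq R\cup\{0\}$,
  \item $w$ is a uniform limit of internal functions $\Omega^N\to[0,1]$, and
  \item $w(\xi+1)=w(\xi)$ for every $\xi$.
  \end{enumerate}
\end{prop}
\begin{proof}
  We begin as in \cite[Lem.~6.14]{Hanson}. Apply Fact~\ref{fact:morley} to the ordinals below $\Lambda$, with the elements of $V_\sigma$ named, and let $N_0$ be the Skolem hull of the resulting sequence. Each element of $N_0$ has a type over $V_\sigma$ that is realized in $\Af$, so $N_0$ is $\sigma$-standard. Choose the $\beta_t$ from this sequence, as well as ordinals $\gamma_0>\gamma_1>\cdots$. In $N_0$, let $\mu_n=\beth_{\sigma+\omega\cdot\gamma_n}$. Then $N_0$ satisfies
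  \[
    2^{|V_\sigma|}\leq\mu_n<\Omega\qquad\text{and}\qquad\beth_\omega(\mu_{n+1})\leq\mu_n.
  \]

  \emph{Step 1: homogeneous blocks.} Add to the language of $\Af$ constants for the $\beta_t$ and constants $Y_0,Y_1,\dots$, and enumerate the formulas $\Phi(x_1,\dots,x_k,\bar v)$ of this countable language. Say that $\Phi$ is \emph{active at $n$} if it is among the first $n$ formulas, $k\leq n$, and it mentions no $Y_m$ with $m\geq n$. By an external recursion, we interpret $Y_n$ in $N_0$ as a family $(Y_{n,t})_{t\in W_n\setminus\{0\}}$ of subsets of $\Omega$, each of cardinality $\mu_n$, such that
  \begin{itemize}
  \item if $t>t'$, then all of $Y_{n,t}$ lies below all of $Y_{n,t'}$,
  \item if $n>0$, then $Y_{n,t}\subseteq Y_{n-1,\up t{n-1}}$, and
  \item if $\Phi$ is active at $n$, $\bar v\in V_\sigma$, and $t_1>\dots>t_k$, then the truth value of $\Phi(\bar x,\bar v)$ is constant on $Y_{n,t_1}\times\dots\times Y_{n,t_k}$.
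  \end{itemize}

  Let $Y_{0,1}=\mu_0$. Given $Y_{n-1}$, work in $N_0$, which contains $W_n$. For $t\in W_n\setminus\{0\}$ and $\nu<\mu_{n-1}$, let $y_t(\nu)$ be the $\nu$th element of $Y_{n-1,\up t{n-1}}$. Color each tuple $\nu_1<\dots<\nu_n$ by the set of all $(\Phi,\bar v,\bar t)$ such that $\Phi$ is active at $n$ and $\Phi(y_{t_1}(\nu_1),\dots,y_{t_k}(\nu_k),\bar v)$ holds. Only finitely many formulas are involved, so this coloring exists in $N_0$, and it has at most $\mu_n$ colors. By Erd\H os--Rado there is a homogeneous set of order type $\mu_n^+$. Since $W_n$ is countable and well-ordered by $>$, we can cut an initial segment of this set into consecutive blocks $H_t$ of type $\mu_n$, with larger $t$ coming first. The sets $Y_{n,t}=y_t[H_t]$ have the three properties.

  \emph{Step 2: the model.} Add constants $c_r$ for $r\in R$. An \emph{$n$-choice} is an interpretation of these constants in $N_0$ with $c_r\in Y_{n,\up rn}$ for all $r$. Every $(n+1)$-choice is an $n$-choice. Let $T$ be the set of sentences, with parameters from $V_\sigma$, that for some $n$ are true under all $n$-choices. Then $T$ is consistent. It is also complete, because every formula is eventually active and, by Lemma~\ref{lem:nets}, distinct $r\in R$ eventually have distinct values of $\up rn$.

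  Let $N$ be the Skolem hull of the constants and parameters in a model of $T$. If a closed term $\tau$ denotes an element of $V_\sigma^N$, take $n$ so large that the truth value of $\tau=v$ is independent of the $n$-choice for all $v\in V_\sigma$ at once, and so that $\tau\in V_\sigma$ holds under all $n$-choices. As $N_0$ is $\sigma$-standard, one of the sentences $\tau=v$ is then in $T$. So $N$ is $\sigma$-standard. In $N$, the ordinals $c_r$ strictly decrease as $r$ increases, and $c_r\in Y_{n,\up rn}$ for all $n$. Define
  \[
    w(\xi)=\sup\{r\in R:\xi\leq c_r\}.
  \]
  This function is non-increasing, and $w(c_r)=r$.

  \emph{Step 3: the values of $w$.} Suppose that $r_\ast=w(\xi)\notin R\cup\{0\}$. Then $r_\ast$ is a limit of $R$ from below. By admissibility it is neither $1$ nor the left endpoint of a gap, so it is also a limit of $R$ from above. Write $\xi=\tau(c_{r_1},\dots,c_{r_k},\bar v)$ with the $r_i$ distinct. Take $n$ so large that $\up{r_\ast}n,\up{r_1}n,\dots,\up{r_k}n$ are distinct and the formula $\tau(\bar x,\bar v)\leq y$ is active at $n$ with its variables $\bar x,y$ listed in any order. Since $r_\ast\notin W_n$ and $W_n$ has a largest element below $r_\ast$, there are $r<r_\ast<r'$ in $R$ with $\up rn=\up{r_\ast}n=\up{r'}n$. By Step~1, $\xi\leq c_r$ if and only if $\xi\leq c_{r'}$. But by the definition of $w$ the first holds and the second fails. This proves (1).

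  \emph{Step 4: internal approximation.} We claim that for any $0\leq t<t'\leq1$ there is a $\zeta\leq\Omega^N$ in $N$ such that $w(\xi)\geq t$ for $\xi<\zeta$ and $w(\xi)\leq t'$ for $\xi\geq\zeta$. If there is an $r\in R\cap(t,t')$, take $\zeta=c_r$. Otherwise $(t,t')$ lies in a gap $(p,q)$. If $q\in R$, take $\zeta=c_q+1$. If $q\notin R$, choose $n$ such that $W_n$ accumulates at $q$, and compute in $N$ the ordinal
  \[
    \zeta=\sup\bigcup\{Y_{n,r}:r\in W_n,\ r>q\}.
  \]
  There is no last block in this union, and $c_r\in Y_{n,\up rn}$. So the ordinals $c_r$ with $r>q$ lie below $\zeta$ and are cofinal in it. Hence $w>q$ below $\zeta$ and $w\leq p$ from $\zeta$ on, which proves the claim.

  Given $m$, let $\zeta_i$ be the ordinal provided by the claim for $\frac{i-1}m<\frac im$, where $1\leq i\leq m$. The internal function $\xi\mapsto\frac1m|\{i:\xi<\zeta_i\}|$ is everywhere within $\frac1m$ of $w$. This proves (2).

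  Finally, since $\omega\cdot\Omega=\Omega$, we may replace $w$ by the function $\omega\cdot\xi+m\mapsto w(\xi)$, where $m<\omega$. This secures (3) and preserves (1) and (2).
\end{proof}

\section{Constructing models with a given spectrum}\label{sec:models}

The plan is to supply, for each $\xi$, a $w(\xi)$-discrete set of atoms of some very large cardinality $\kappa_\xi$. If this were all, the union of these sets for $\xi$ below a limit ordinal would be as discrete as its pieces, and the scale could not jump there. We therefore supply a whole circle of copies of each set, arranged so that antipodal copies are close, and we keep only those sets that are invariant under rotations of all but finitely many of the circles.

\subsection{Symmetric sets}\label{sec:sym}

This subsection takes place in the real universe. Let $\kappa_0=\Omega$ and $\kappa_{\xi+1}=\beth_{\Omega+2}(\kappa_\xi)$, with suprema at limits. Let $\Tb=\Rb/2\mathbb Z$, and write $|\theta|\in[0,1]$ for the distance from $\theta\in\Tb$ to $0$.

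\begin{defn}
  Let $Q=\{(\xi,\theta,\nu):\xi<\Omega,\ \theta\in\Tb,\ \nu<\kappa_\xi\}$. For any $w:\Omega\to[0,1]$, let
  \[
    \delta_w\big((\xi,\theta,\nu),(\xi',\theta',\nu')\big)=
    \begin{cases}
      w(\xi)\cdot\frac12|\theta-\theta'| & \xi=\xi',\ \nu=\nu',\\
      w(\xi)\cdot\big(1-\frac12|\theta-\theta'|\big) & \xi=\xi',\ \nu\neq\nu',\\
      1 & \xi\neq\xi'.
    \end{cases}
  \]
\end{defn}

This is a pseudo-metric. A triangle whose vertices do not all have the same $\xi$ has two sides of length $1$, so consider a triangle with $\xi$ fixed. If its three values of $\nu$ agree, we have a multiple of the metric on $\Tb$. If they are distinct, all sides lie in $[\frac12w(\xi),w(\xi)]$. If exactly two agree, the side joining those two vertices is a shortest one, and it bounds the difference of the other two. Note that
\begin{equation}\label{eq:antipode}
  \delta_w\big((\xi,\theta,\nu),(\xi,\theta+1,\nu')\big)=\tfrac12w(\xi)\quad\text{for all $\nu$ and $\nu'$.}
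\end{equation}

The abelian group $G=\Tb^\Omega$ acts on $Q$ by $g(\xi,\theta,\nu)=(\xi,\theta+g(\xi),\nu)$, preserving every $\delta_w$. We regard the points of $Q$ as atoms, coded in any of the usual ways, and extend the action to the cumulative hierarchy over $Q$. For a finite $F\subseteq\Omega$, let $G_F=\{g:g\res F=0\}$. An object is \emph{symmetric} if it is fixed by some $G_F$.

Let $X$ consist of the atoms and the hereditarily symmetric sets of rank less than $\kappa_{\Omega+1}^+$. It is closed under $G$. For $x\in X$, let $\el(x)$ be $\{x\}$ if $x$ is an atom and $x$ otherwise, and let $\at(x)$ be the set of atoms in the transitive closure of $\{x\}$. Following \cite[Def.~6.1]{Hanson}, we define pseudo-metrics $\rho^w_\beta$ on $X$ for $\beta\leq\Omega$ by
\[
  \rho^w_0(x,y)=(\delta_w)_\HH(\at x,\at y),\qquad
  \rho^w_{\beta+1}(x,y)=(\rho^w_\beta)_\HH(\el x,\el y),
\]
taking suprema at limits.

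\begin{lem}\label{lem:rho}
  The pseudo-metrics $\rho^w_\beta$ are $G$-invariant, agree with $\delta_w$ on $Q$, and are non-decreasing in $\beta$. Moreover, $|\rho^w_\beta-\rho^{w'}_\beta|\leq\sup_\xi|w(\xi)-w'(\xi)|$.
\end{lem}
\begin{proof}
  Since $\at(x)$ is the union of the sets $\at(y)$ for $y\in\el(x)$, we have $\rho_0^w\leq\rho_1^w$. Since $\rho\mapsto\rho_\HH$ is monotone, it follows by induction that $\rho^w_\beta\leq\rho^w_{\beta+1}$ for all $\beta<\Omega$. The other statements are immediate inductions.
\end{proof}

\begin{lem}\label{lem:color}
  Let $\chi$ be a coloring of $Q$ with at most $\mu$ colors, where $\mu\geq\Omega$. There is an equivalence relation $\equiv_\chi$ on $X$ with at most $\beth_{\Omega+1}(\mu)$ classes and the following property. If $w$, $g\in G$, and $u\geq0$ are such that $\delta_w(x,gy)\leq u$ for all atoms $x$ and $y$ of the same color, then $\rho^w_\Omega(x,gy)\leq u$ for all $x,y\in X$ with $x\equiv_\chi y$.
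\end{lem}
\begin{proof}
  Let $\tp_0(x)=\chi[\at x]$, let $\tp_{\beta+1}(x)=\{\tp_\beta(z):z\in\el x\}$, and for a limit $\lambda$ let $\tp_\lambda(x)=(\tp_\beta(x))_{\beta<\lambda}$. By induction on $\beta\leq\Omega$, the function $\tp_\beta$ takes at most $\beth_{\beta+1}(\mu)$ values. Let $x\equiv_\chi y$ mean that $\tp_\Omega(x)=\tp_\Omega(y)$.

  We check by induction that $\tp_\beta(x)=\tp_\beta(y)$ implies $\rho^w_\beta(x,gy)\leq u$. If $\tp_0(x)=\tp_0(y)$, then each atom in $\at(x)$ has the color of an atom in $\at(y)$ and conversely. Since $\at(gy)=g[\at y]$, the hypothesis gives $\rho^w_0(x,gy)\leq u$. The successor step is the same argument with $\el$ in place of $\at$ and $\tp_\beta$ in place of $\chi$. The limit step is trivial.
\end{proof}

\begin{cor}\label{cor:color}\leavevmode
  \begin{enumerate}
  \item For all $w$, $g$, and $x$, we have $\rho^w_\Omega(x,gx)\leq\sup_\xi|g(\xi)|$.
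  \item Every symmetric $A\subseteq X$ has a subset $A'\in X$ such that, for all $w$, each element of $A$ is at $\rho^w_\Omega$-distance $0$ from an element of $A'$.
  \end{enumerate}
\end{cor}
\begin{proof}
  Let $\chi$ give each atom its own color. Then (1) follows from $x\equiv_\chi x$. For (2), note that $\equiv_\chi$ has fewer than $\kappa_{\Omega+1}$ classes. So there is a $\zeta<\kappa_{\Omega+1}^+$ such that the set $A'$ of elements of $A$ of rank less than $\zeta$ meets every class that $A$ meets. As $G$ preserves rank, $A'\in X$. Now apply Lemma~\ref{lem:color} with $g=0$ and $u=0$.
\end{proof}

\subsection{The model}

Choose $\vartheta$ so large that all objects of Section~\ref{sec:sym} lie in $V_\vartheta$, and let $\Af$ have constants for $Q$, $X$, the action of $G$, and the families $(\kappa_\xi)$ and $(\rho_\beta^w)$. The results of that subsection are then first-order statements about $\Af$. Fix $N$, $(\beta_t)$, and $w$ as in Proposition~\ref{prop:weights}, and fix internal functions $w_n$ converging uniformly to $w$. \emph{From now on, $\Omega$, $\kappa_\xi$, $Q$, $G$, and $X$ are meant in the sense of $N$.} Finiteness and suprema of internal sets of reals are computed correctly in $N$.

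By Lemma~\ref{lem:rho}, $\rho^{w_n}_\beta$ converges to an external pseudo-metric $\rho_\beta$ on $X$, uniformly in $\beta$ and both arguments. Lemma~\ref{lem:rho}, Corollary~\ref{cor:color}, and the equation defining $\rho_{\beta+1}$ all pass to the limit. Using the $\beta_t$ as a gauge in the manner of \cite[Def.~6.7]{Hanson}, we define the pseudo-metric
\[
  d(x,y)=\sup_{t\in\Qb\cap(0,1]}\min(t,\rho_{\beta_t}(x,y)).
\]
We have $d\leq\rho_\Omega$, and $d=\delta_w$ on $Q$. Since $\rho_{\beta_t}$ is non-increasing in $t$, for rational $t\in(0,1]$ we also have
\begin{equation}\label{eq:gauge}
  d(x,y)<t\ \Rightarrow\ \rho_{\beta_t}(x,y)<t\qquad\text{and}\qquad\rho_{\beta_t}(x,y)\leq t\ \Rightarrow\ d(x,y)\leq t.
\end{equation}

\begin{lem}\label{lem:ext}
  For all $x,y\in X$, $d(x,y)=d_\HH(\el x,\el y)$.
\end{lem}
\begin{proof}
  We use \eqref{eq:gauge} in both directions, with $t$ and $t'$ ranging over $\Qb\cap(0,1]$. If $d_\HH(\el x,\el y)<t$, then $\rho_{\beta_t}(x,y)\leq\rho_{\beta_t+1}(x,y)=(\rho_{\beta_t})_\HH(\el x,\el y)\leq t$, and so $d(x,y)\leq t$. If $d(x,y)<t<t'$, then $\beta_{t'}+1\leq\beta_t$, so $(\rho_{\beta_{t'}})_\HH(\el x,\el y)\leq\rho_{\beta_t}(x,y)<t'$, and hence $d_\HH(\el x,\el y)\leq t'$.
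\end{proof}

Let $M$ be the metric completion of $(X,d)$, and write $\hat x$ for the image of $x\in X$ in $M$. The closed subsets of $M$ form a complete space under $d_\HH$. So by Lemma~\ref{lem:ext}, the map $\hat x\mapsto\ol{\{\hat y:y\in\el x\}}$ extends to an isometric embedding of $M$ into this space. Declare that $z\sqin a$ when $z$ lies in the closed set assigned to $a$. This makes $M$ a metric set structure.

\begin{lem}\label{lem:approx}
  For each formula $\varphi(x_1,\dots,x_k)$ with parameters in $M$ and all reals $p<q$, there is an internal symmetric $A\subseteq X^k$ that contains every tuple whose image in $M$ satisfies $\varphi\leq p$, and only tuples whose image satisfies $\varphi<q$.
\end{lem}
\begin{proof}
  We first show that a parameter-free formula, viewed as a function on a power of $X$, is a uniform limit of internal $G$-invariant functions. For $d$, we can use
  \[
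    \max_{1\leq i\leq n}\min\big(\tfrac in,\rho^{w_n}_{\beta_{i/n}}(x,y)\big).
  \]
  The property is clearly preserved by connectives. It is preserved by quantifiers because, by continuity, a quantifier over $M$ can be evaluated over $X$ and a quantifier bounded by $\hat x$ can be evaluated over $\el(x)$.

  As formulas are Lipschitz, parameters can be replaced by elements of $X$ at the cost of an arbitrarily small uniform error, and finitely many elements of $X$ are fixed by a common $G_F$. So some internal symmetric function $f$ is everywhere within $\frac13(q-p)$ of $\varphi$. Let $A=\{\bar x:f(\bar x)\leq\frac12(p+q)\}$.
\end{proof}

\begin{prop}
  $M\models\MSE$.
\end{prop}
\begin{proof}
  Given $\varphi(x)$ and $p<q$, apply Lemma~\ref{lem:approx} with bounds $p'$ and $q'$ satisfying $p<p'<q'<q$ to get $A\subseteq X$. By Corollary~\ref{cor:color}(2), the closure of $\{\hat x:x\in A\}$ is a set of $M$. On this set $\varphi\leq q'<q$. Any point with $\varphi\leq p$ is a limit of points $\hat x$ with $\varphi(\hat x)\leq p'$, and so belongs to it.
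\end{proof}

\subsection{Uniformly discrete sets}

We say that $A\in X$ \emph{presents} $a\in M$ if, for some $r$, the set $a$ is $r$-discrete and $d(\hat A,a)<\frac14r$. Every uniformly discrete set has presentations arbitrarily close to it. Given one, each $x\in\el(A)$ has a unique nearest element $\pi(x)\sqin a$, and $d(\hat x,\pi(x))\leq d(\hat A,a)$. The map $\pi$ is onto the elements of $a$.

\begin{lem}\label{lem:present}
  Let $A$ and $A'$ present $a$ and $a'$, with maps $\pi$ and $\pi'$.
  \begin{enumerate}
  \item For each $f\sqsubseteq a\times a'$ in $M$, the relation $\langle\pi(x),\pi'(x')\rangle\sqin f$ on $\el(A)\times\el(A')$ is internal. In particular, the partition of $\el(A)$ into fibers of $\pi$ is internal, and so is the preimage of any subset of $a$ in $M$.
  \item If $G_F$ fixes $A$, then $\pi(gx)=\pi(x)$ for all $g\in G_F$ and $x\in\el(A)$.
  \item Any well-ordering in $N$ of the fibers of $\pi$ induces a well-ordering of $a$ in $M$.
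  \end{enumerate}
\end{lem}
\begin{proof}
  Let $r$ and $r'$ witness that $A$ and $A'$ are presentations.

  For (1), if $e(z,a)<\frac14r$, then the element of $a$ nearest to $z$ is $\ol{\bigsqcup\{y\sqin a:d(y,z)\leq\frac14r\}}$, which is a definable function of $z$ by separation. So $e(\langle\pi(x),\pi'(x')\rangle,f)$ is given by a formula in $\hat x$ and $\hat x'$. Its values on $\el(A)\times\el(A')$ are either $0$ or at least $\min(r,r')$, so Lemma~\ref{lem:approx} applies.

  For (2), fix an integer $m>2/r$. Dividing each coordinate of $g$, taken in $(-1,1]$, by $m$, we get an $h\in G_F$ whose $m$th iterate is $g$ and with $\sup_\xi|h(\xi)|<\frac12r$. By Corollary~\ref{cor:color}(1), for every $x\in\el(A)$ we have $d(\pi(x),\pi(hx))<\frac14r+\frac12r+\frac14r=r$. Hence $\pi(hx)=\pi(x)$, and we can iterate.

  For (3), let $\preceq$ be the induced linear order on the elements of $a$. For each fiber $i$, let $A_i$ be the union of the fibers up to and including $i$. By (2), a single $G_F$ fixes every $A_i$, so these sets and their collection $Z$ belong to $X$. For $y\sqin a$, we have $e(y,\hat A_i)\leq\frac14r$ if the fiber of $y$ is included in $A_i$, and $e(y,\hat A_i)\geq\frac34r$ otherwise. Therefore
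  \[
    \sup_{z\sqin\hat Z}\min(e(y,z),r-e(y',z))
  \]
  is at most $\frac14r$ if $y\preceq y'$ and at least $\frac34r$ if not. By separation, $\preceq$ is a set of $M$. By (1), each non-empty subset of $a$ in $M$ has a $\preceq$-least element.
\end{proof}

Let $|a|$ be the cardinality, computed in $N$, of the set of fibers of a presentation of $a$. By Lemma~\ref{lem:present}(1), an injection from $a$ to $a'$ in $M$ induces an internal injection between the sets of fibers. So $|a|$ does not depend on the presentation, and $|a|\leq|a'|$ whenever $a$ injects into $a'$.

For $\xi<\Omega$, let $K_\xi=\{(\xi,0,\nu):\nu<\kappa_\xi\}$. This set is fixed by $G_{\{\xi\}}$, so it belongs to $X$. If $w(\xi)>0$, then $\hat K_\xi$ is $w(\xi)$-discrete and $|\hat K_\xi|=\kappa_\xi$. The next lemma says that no discrete set does better than these. It is the one place where the condition $q\leq2p$ is used.

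\begin{lem}\label{lem:upper}
  If $a\in M$ is $r$-discrete and $0<t<r$, then there is an $\eta<\Omega$ with $w(\eta)>t$ and $|a|<\kappa_\eta$.
\end{lem}
\begin{proof}
  Let $\e=\frac16(r-t)$ and $u=t+2\e$. Fix an internal $w':\Omega\to[0,1]$ with $\sup|w-w'|<\e$, a presentation $A$ with $d(\hat A,a)<\e$, and a finite $F$ such that $G_F$ fixes $A$. Consider the internal set
  \[
    E=\{\xi\in F:w'(\xi)>u\}\cup\{\xi<\Omega:w'(\xi)>2u\}.
  \]
  We claim that $E$ has an upper bound $\zeta$ with $w(\zeta)>t$. As $w(0)=1$, it is enough to bound each of the two parts when it is non-empty. The first part is finite, and $w>u-\e>t$ on it, so its largest element will do. On the second part $w>2u-\e$, and so $2t<2u-\e<1$. By admissibility, the interval $(t,2u-\e)$ is not contained in a gap, so it contains some value $w(\zeta)$. As $w$ is non-increasing, this $\zeta$ bounds the second part. The claim follows.

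  In $N$, color an atom $(\xi,\theta,\nu)$ by itself if $\xi\in E$ and by $(\xi,\theta)$ otherwise. This coloring $\chi$ has at most $\kappa_\zeta$ colors. Define $g\in G_F$ by $g(\xi)=0$ for $\xi\in E\cup F$ and $g(\xi)=1$ elsewhere. Let $x$ and $y$ be atoms of the same color, with first coordinate $\xi$.
  \begin{itemize}
  \item If $\xi\in E$, then $x=y=gy$.
  \item If $\xi\in F\setminus E$, then $\delta_{w'}(x,gy)\leq w'(\xi)\leq u$.
  \item If $\xi\notin E\cup F$, then $\delta_{w'}(x,gy)=\frac12w'(\xi)\leq u$ by \eqref{eq:antipode}.
  \end{itemize}
  So Lemma~\ref{lem:color} applies to $w'$, $g$, and $u$. If $x,y\in\el(A)$ and $x\equiv_\chi y$, we get $d(x,gy)\leq\rho^{w'}_\Omega(x,gy)+\e\leq u+\e$, and therefore
  \[
    d(\pi(x),\pi(gy))\leq u+3\e<r.
  \]
  By Lemma~\ref{lem:present}(2), $\pi(x)=\pi(gy)=\pi(y)$. Thus in $N$ there are at most as many fibers as $\equiv_\chi$-classes, and $|a|\leq\beth_{\Omega+1}(\kappa_\zeta)<\kappa_{\zeta+1}$. Since $w(\zeta+1)=w(\zeta)$, we can take $\eta=\zeta+1$.
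\end{proof}

\begin{thm}\label{thm:main}
  For any $R\subseteq(0,1]$, the following are equivalent.
  \begin{enumerate}
  \item $R$ is the spectrum of a model of $\MSE$.
  \item $1\in R$, and every gap $(p,q)$ of $R$ satisfies $p\in R$ and $q\leq2p$.
  \item For every ordinal $\sigma$, there is an $M\models\MSE$ with spectrum $R$ such that every uniformly discrete set of $M$ can be well-ordered in $M$, and $\Ord^M$ has an initial segment of external order type $\sigma$ on which $s=1$.
  \end{enumerate}
\end{thm}
\begin{proof}
  Clearly (3) implies (1), and (1) implies (2) by Proposition~\ref{prop:necessary}. Assume (2). We may enlarge $\sigma$ to a limit ordinal that is at least $\omega+\omega$. Let $M$ be the model constructed above. Since choice holds in $N$, Lemma~\ref{lem:present}(3) shows that every uniformly discrete set of $M$ can be well-ordered. For each $\xi$ with $w(\xi)>0$, let $\alpha_\xi\in\Ord^M$ be the type of $\hat K_\xi$ ordered by the coordinate $\nu$. Then $s(\alpha_\xi)\geq w(\xi)$.

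  Let $\alpha=\otp(a)$ be any ordinal of $M$. By Lemma~\ref{lem:upper}, there is in $N$ a least $\xi<\Omega$ with $|a|<\kappa_\xi$, and $w(\xi)>0$. We claim that
  \[
    s(\alpha)=w(\xi).
  \]
  Since $\hat K_\xi$ does not inject into $a$, we have $\alpha<\alpha_\xi$, and so $s(\alpha)\geq w(\xi)$. Conversely, suppose that $0<t<s(\alpha)$. Then $a$ injects into an $r$-discrete set for some $r>t$, so Lemma~\ref{lem:upper} gives an $\eta$ with $|a|<\kappa_\eta$ and $w(\eta)>t$. By minimality $\xi\leq\eta$, whence $w(\xi)>t$. This proves the claim.

  It follows that every scale is a positive value of $w$, and also that $s(\alpha_\xi)=w(\xi+1)=w(\xi)$ whenever $w(\xi)>0$. So the spectrum of $M$ is exactly $R$. Finally, $s(\alpha_0)=1$, and the ordinals of $M$ below $\alpha_0$ are ordered like the points of $\hat K_0$, that is, like $\Omega^N$. As $N$ is $\sigma$-standard, this order begins with a copy of $\sigma$.
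\end{proof}

For $\sigma>\omega$, the models in (3) have a standard $\omega$ of scale $1$, so they satisfy Hanson's axiom of infinity $\mathsf{Inf}$ \cite[Prop.~4.2]{Hanson}.

\begin{cor}
  There is a model of $\MSE+\mathsf{Inf}$ with spectrum $\{2^{-n}:n<\omega\}$. In particular, the spectrum need not be dense, and the constant $\frac12$ in \cite[Thm.~4.10]{Hanson} cannot be increased.\qed
\end{cor}

In this model $s$ gives no sign of ill-foundedness, although the ordinals contain a copy of $\Qb$ by Theorem~\ref{thm:ill}. So the change of scale in Section~\ref{sec:ill} could not have been avoided. The same construction also shows that Hanson's theorem on ultrametric models has a converse.

\begin{cor}
  The spectra of ultrametric models of $\MSE$ are exactly the dense subsets of $(0,1]$ that contain $1$.
\end{cor}
\begin{proof}
  Density is necessary by \cite[Thm.~4.10]{Hanson}. Given a dense $R$ containing $1$, repeat the construction with the first two cases in the definition of $\delta_w$ replaced by $0$ and $w(\xi)$. Then $\delta_w$, the $\rho_\beta$, and $d$ all satisfy the ultrametric inequality. The only change needed is in Lemma~\ref{lem:upper}, where we now take $g=0$ and $E=\{\xi:w'(\xi)>u\}$. This set is bounded by any $\zeta$ with $w(\zeta)\in(t,u-\e)$, and such a $\zeta$ exists by density.
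\end{proof}

Although our models satisfy choice within uniformly discrete sets, the proof of Lemma~\ref{lem:upper} depends on the fact that a symmetric set cannot single out an angle on infinitely many circles at once. We have not determined what happens when such choices are allowed.

\begin{quest}
  Which admissible sets are the spectra of models in which every family of non-empty sets indexed by a uniformly discrete set has a choice function?
\end{quest}

\end{document}
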